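# Cutting Polygons with Holes into Small Pieces with Chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to cut an $n$-vertex polygon with holes into small pieces with few chords ("lasers") of arbitrary directions. Suppose that $k$ lasers suffice to obtain pieces of size at most $\delta$. If size means area, we find $O(k\,\alpha(k)\log(k/\varepsilon))$ lasers that leave pieces of area at most $(1+\varepsilon)\delta$, where $\alpha$ is the inverse Ackermann function. If size means diameter, we find $O(k\,\alpha(k)\log n+k\log k)$ lasers that leave pieces of diameter at most $6\delta$. The latter result addresses a problem left open by Arkin et al. The same method gives an $O(\alpha(k)\log n)$-approximation for separating $n$ points with the fewest segments from a given set in general position. In contrast, if lasers may graze the boundary, the area problem is Label Cover-hard to approximate.

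## 1 Introduction

A target that moves in a building can be tracked by recording which tripwire beams it crosses. Its position is then known up to a cell of the arrangement of the beams, so one wants small cells and few beams. Arkin, Das, Gao, Goswami, Mitchell, Polishchuk, and Tóth [1] formalized this task as cutting a polygon into small pieces with chords.

Floor plans contain pillars and inner walls, which make them polygons with holes. For area and diameter, little is known about such polygons. Arkin et al. proved NP-hardness and gave a bi-criteria algorithm for the diameter with axis-parallel lasers. They left the case of general directions open, and their algorithms for the area apply only to simple polygons.

Holes change the problem in two ways. A chord may now separate nothing, so progress may require a whole cycle of chords and holes. At the same time, one long chord may belong to many such cycles, so the cycles cannot be paid for separately. We overcome both difficulties with one greedy algorithm.

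**Problem Formulation and Notation.** The input $P$ is a closed connected polygonal domain with $n$ vertices and rational coordinates, bounded by pairwise disjoint simple closed polygons. As in [1], a *laser* is a segment with both endpoints on $\partial P$ whose relative interior lies in the interior of $P$. The *cells*, or pieces, of a set $S$ of lasers are the connected components of $P\setminus\bigcup S$.

Given a rational $\delta>0$, **Min-LaserArea** asks for the fewest lasers whose cells have area at most $\delta$. **Min-LaserDiameter** is the same problem for the Euclidean diameter. We write $k$ for the optimum, replaced by $2$ if it is smaller. Since $k$ lasers have at most $k^2$ cells, the area, respectively the diameter, of $P$ is at most $k^2\delta$. *Polynomial time* means polynomial in the input length and in $k$, which is a lower bound on the output size.

**Results.** Our main results are polylogarithmic bi-criteria approximations for both measures, with arbitrary directions and any number of holes.

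- Section 2 shows that such results depend on the definition of a laser. If lasers may graze the boundary, the area problem is hard to approximate within $2^{\log^{1-\gamma}n}$, even when the area bound is relaxed.
- Section 3 presents the greedy algorithm. Each step adds either a single laser or the lasers of one closed walk. Between steps we join any two groups of chosen lasers that one further laser can join. After this inexpensive operation, an optimal laser can interact with the holes only through its two end portions.
- Section 4 gives $O(k\,\alpha(k)\log(k/\varepsilon))$ lasers with cells of area at most $(1+\varepsilon)\delta$ (Theorem 8). The ratio does not depend on $n$.
- Section 5 gives $O(k\,\alpha(k)\log n+k\log k)$ lasers with cells of diameter at most $6\delta$ (Theorem 11).
- Section 6 applies the greedy algorithm to separating points with given segments.

Table 1 compares these results with those of [1]. Both of our cutting algorithms relax the size bound. We do not know whether this can be avoided in polygons with holes, or whether the factor $\alpha(k)$ is needed.

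| Measure | Polygon | Directions | Ratio | Piece size | Source |
|---|---|---|---|---|---|
| Area | simple | arbitrary | $O(\log r)$ | $\delta$ | [1] |
| Area | with holes | arbitrary | $O(\alpha(k)\log(k/\varepsilon))$ | $(1+\varepsilon)\delta$ | Theorem 8 |
| Diameter | simple | arbitrary | $2$ | $3\sqrt2\,\delta$ | [1] |
| Diameter | with holes | axis-parallel | $6$ | $2\sqrt2\,\delta$ | [1] |
| Diameter | with holes | arbitrary | $O(\alpha(k)\log n+\log k)$ | $6\delta$ | Theorem 11 |

*Table 1: Approximation ratios for the number of lasers. Here $r$ is the number of reflex vertices.*

**Related Previous Work.** Abrahamsen and Rasmussen [2] give constant-factor approximations for partitioning a polygon into small pieces when the cuts need not be chords. Har-Peled and Jones [12] and Har-Peled and Zheng [13] cut point sets into small parts with full lines. Our use of a potential function follows the greedy approach of [12], where single lines always suffice to make progress.

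In the *point separation* problem, one selects the fewest obstacles from a given set so that all given points are pairwise separated. The problem is NP-hard [6], and it has a constant-factor approximation for disks [11]. For general obstacles, Kumar et al. [15] derive polynomial inapproximability from the Dense vs. Random conjecture. We know of no earlier polylogarithmic ratio for segments. Chan, He, and Xue [7] obtain an $O(\alpha(n)\log n)$-approximation for the different problem of *enclosing* points with segments, by rounding a linear program.

We borrow two further techniques. Finding sparse planar cuts as closed walks that record the enclosed weight is due to Rao [18] and Park and Phillips [16]. Section 5.2 uses the reweighting method of Clarkson [8] and Brönnimann and Goodrich [5] on a very fine implicit grid, as Efrat and Har-Peled [9] do for guarding.

## 2 Hardness for Grazing Lasers

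A *grazing laser* is a maximal segment contained in $P$. It may touch many holes along its way. The later sections do not depend on this one.

**Theorem 1.** *Let $\gamma>0$. Unless 3SAT has a randomized quasi-polynomial-time algorithm, no polynomial-time algorithm cuts every polygon with holes into pieces of area at most $3\delta/2$ with at most $2^{\log^{1-\gamma}n}$ times as many grazing lasers as are needed for area $\delta$.*

*Proof.* We reduce from Label Cover. An instance is a regular bipartite graph with sides $V_1,V_2$ of size $N$ and a map $\pi_e:[m]\to[m]$ for each edge $e$. A labeling satisfies $e=uv$ if $\pi_e$ maps the label of $u$ to the label of $v$. For every $\gamma'>0$, 3SAT reduces in quasi-polynomial time to distinguishing satisfiable instances from those in which at most a fraction $s=2^{-\log^{1-\gamma'}(Nm)}$ of the edges can be satisfied [3, 10, 19]. (The sides are made equal by duplicating vertices.) Take $\gamma'<\gamma$ and set
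$$g=\frac1{800\sqrt s},\quad D=2m^2N,\quad M=100D\lceil g\rceil,\quad H=2DM,\quad K=2D^2,\quad \rho=\frac1{100D^2}.$$

**Lines.** For every point $p\in[M]\times[H]$, use local coordinates $(\xi,\zeta)=((x,y)-p)/\rho$. For $j\in[D]$, draw the *lower line* $\zeta=2j\xi-j^2-K$ and its mirror image, the *upper line* $\zeta=-2j\xi+j^2+K$. Points $p$ on a common line of slope $2j$ share their lower line $j$, and likewise for upper lines. Hence each direction has at most $2H$ lines.

Identify lower directions with triples in $[2m]\times V_1\times[m]$ and upper directions with triples in $[2m]\times V_2\times[m]$, both in lexicographic order. We also draw the *sealing lines* $x\in\mathbb Z+\frac12$ and $y\in\mathbb Z+\frac12$. All lines are clipped to $[0,M+1]\times[0,H+1]$.

**Gadgets.** The gadget at $p$ lies in the box $|\xi|\le D+1$, $|\zeta|\le K+1$, which only the lower and upper lines of $p$ can meet. The point $z^-(j)=(j,\,j^2-K-\frac12)$ lies below lower line $j$, above all other lower lines, and below all upper lines. Let $z^+(j)$ be its mirror image. The points $c_i=(i,0)$, $0\le i\le m$, lie above all lower lines and below all upper lines.

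Independently for every $p$, choose a uniform edge $e=uv$ and independent uniform $r,r'\in[m]$. For $i\in[m]$, let $a_i$ be the lower line of direction $j_i=(r+i,u,i)$, and let $b_i$ be the upper line of direction $j_i'=(r'+i,v,\pi_e(i))$. The gadget has the following parts.

- Two *wires* for each $i$, namely the paths $c_{i-1}z^-(j_i)c_i$ and $c_{i-1}z^+(j_i')c_i$. By convexity, the only line meeting the first is $a_i$, and the only line meeting the second is $b_i$.
- A *barrier* for each $i$. It consists of two segments from $(i-\frac12,0)$, directed toward $z^-(j_i)$ and $z^+(j_i')$ and stopped at $a_i$ and $b_i$.
- Two small square *rooms* of area $A$, centered at $c_0$ and $c_m$.

The sequences $j_i$ and $j'_i$ increase, and the points $z^\pm(j)$ lie on parabolas. Hence the barriers are disjoint from the wires.

Let $P$ be the union of the rooms and of corridors of width about $\eta$ around all lines and wires. From this union remove a thin open polygon around each barrier, touching $a_i$ and $b_i$ exactly at the ends of the barrier. For a small enough inverse polynomial $\eta$, the corridors have total area below $A/10$. Put $\delta=1.1A$ and $k_0=10mNH$.

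**Completeness.** Given a satisfying labeling, take the sealing lines and all lines whose direction $(t,u,a)$ has $a$ equal to the label of $u$. These are at most $k_0$ grazing lasers. The sealing lines isolate the gadgets. In each gadget, some pair $a_i,b_i$ is chosen, and together with barrier $i$ it separates the two rooms. So every cell has area at most $\delta$.

**Soundness.** Consider at most $gk_0$ grazing lasers. Call a laser *local* if it meets the wires or rooms of at most one gadget.

Any other laser has a subsegment of length $\frac12$ outside all gadget boxes. One of the polynomially many line corridors covers an inverse polynomial part of this subsegment. For small $\eta$, the laser therefore stays so close to that line that it meets no room and only wires that the line meets. Thus we may replace the nonlocal lasers by a set $T$ of at most $gk_0$ lower and upper lines.

Say that $T$ *cuts* a gadget if $a_i,b_i\in T$ for some $i$. If a gadget is neither cut nor met by a local laser, its rooms lie in one cell, of area at least $2A>3\delta/2$. Since $MH/4>gk_0$, it suffices to show that with high probability every such $T$ leaves at least $MH/4$ gadgets uncut.

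Fix $T$. Each line belongs to at most $M$ points $p$, so at least $3/4$ of the points have at most $40gmN$ lines in $T$. Fix such a point. Let $\sigma(u,a)$ be $1/m$ times the number of $t$ for which its line $(t,u,a)$ is in $T$. Call $u$ *heavy* if $\sum_a\sigma(u,a)>400g$. There are fewer than $N/10$ heavy vertices, so $e$ has a heavy endpoint with probability at most $1/10$.

Given $e=uv$, the independence of $r$ and $r'$ bounds the probability of a cut by $\sum_i\sigma(u,i)\sigma(v,\pi_e(i))$. Now label each nonheavy vertex $u$ independently, choosing $a$ with probability at least $\sigma(u,a)/(400g)$. This labeling satisfies at most a fraction $s$ of the edges. Hence the gadget is cut with probability at most $1/10+(400g)^2s<1/2$.

By Hoeffding's inequality, fewer than $MH/4$ gadgets are uncut with probability at most $e^{-MH/32}$. There are at most $2^{4DH}$ sets $T$, so the union bound applies. Finally, $n$ is polynomial in $Nm$, so $g\ge2^{\log^{1-\gamma}n}$ for large instances. ∎

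## 3 A Greedy Algorithm for Polygons with Holes

We return to ordinary lasers. In this section we are given $P$, a finite set $X\subset P$, and a finite set $\mathcal L$ of lasers in *general position*. This means that no laser contains a vertex of $P$ or a point of $X$, no two share an endpoint, and no three have a common point. After moving points of $X$ slightly, we may assume that they are interior to $P$. We then regard cells as open regions.

For a weighted set of total weight $W$, the *loss* of a partition is $W$ minus the weight of its heaviest part. A polynomial-time computable function $\varphi\ge0$ on the subsets of $X$ is *admissible* if it satisfies the following conditions.

**(A1)** $\sum_i\varphi(Y_i)\le\varphi(Y)$ for every partition $\{Y_i\}$ of a set $Y\subseteq X$.

**(A2)** If $\varphi(Y)>0$, we can compute nonnegative integer weights $\mu$ on $Y$, of polynomially bounded total $W$, and a number $0<\theta\le W/3$. For every partition $\{Y_i\}$ of $Y$, with loss $\lambda$, they satisfy:

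1. if $\varphi(Y_i)=0$ for all $i$, then $\lambda\ge2\theta$;
2. $\varphi(Y)-\sum_i\varphi(Y_i)\ge\frac1{20}\varphi(Y)\min\{\lambda/\theta,1\}$.

The *potential* of $S\subseteq\mathcal L$ is $\Phi(S)=\sum_F\varphi(X\cap F)$, summed over the cells $F$ of $S$. By (A1), adding lasers never increases it. We assume that some unknown set $O\subseteq\mathcal L$ with $|O|\le k$ has $\Phi(O)=0$.

**Overview.** The current solution $S$ cuts the lasers of $O$ into fragments. We maintain $S$ so that all but $2k$ of these fragments split their cell by themselves. In each cell, either those fragments already make enough progress, or there is a good closed walk whose length is nearly linear in the number of exceptional fragments in that cell. Single lasers handle the first case, and their progress adds up over all cells. In the second case, different cells use different exceptional fragments, so we can afford to treat the cells separately.

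### 3.1 Walls and Fragments

The *walls* of $S$ are the connected components of $(\mathbb R^2\setminus\operatorname{int}P)\cup\bigcup S$. A wall is *active* if it contains a laser of $S$. We call $S$ *stable* if no laser of $\mathcal L$ meets two different active walls.

The lasers of $S$ divide each laser of $\mathcal L\setminus S$ into *fragments*. A fragment that contains an endpoint of its laser is an *end fragment*. Every other fragment is a *crosscut*.

If $S$ is stable, both ends of a crosscut $w$ lie on the same wall. Joining them within that wall gives a Jordan curve. Hence $w$ divides its cell into two *sides*, and a path in the cell changes sides exactly when it crosses $w$.

Until Section 3.4, fix a stable $S$ and a cell $F$ with $\varphi(X\cap F)>0$. Let $\mu,W,\theta$ be given by (A2). For $Z\subseteq\mathcal L$, let $\lambda(Z)$ be the minimum of $\theta$ and the loss of the partition of $X\cap F$ by the cells of $S\cup Z$.

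### 3.2 Circuits

A *node* of a fragment in $F$ is one of its endpoints or a crossing with another fragment. A *link* is a directed subsegment of a fragment between two distinct nodes. A *circuit* is a cyclic sequence of links in which each link either ends at the crossing where the next begins, or ends on the wall on which the next begins. The latter is a *visit* to that wall.

Complete a circuit $C$ to a closed curve by arcs within the visited walls. Its *charge* is
$$\sum_{x\in X\cap F}\mu(x)\operatorname{wind}(C,x)\pmod W,$$
where $\operatorname{wind}$ denotes the winding number. A closed curve within a wall has the same winding number around all points of $F$, so the charge does not depend on the arcs. The *value* $f(C)$ is the minimum of $\theta$ and the distance from the charge to $W\mathbb Z$. The value is a subadditive function of the charge.

**Lemma 2.** *If some circuit has positive value, we can compute in polynomial time a nonempty set $Z_F\subseteq\mathcal L$ such that $\lambda(Z_F)/|Z_F|\ge f(C)/(6t)$ for every circuit $C$ with $t$ links.*

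*Proof.* Choose a base point in each wall, and join it within the wall to the fragment endpoints on that wall. Extended by these arcs, the links become the edges of a graph whose vertices are crossings and walls. Circuits are the closed walks of this graph.

Fix a generic ray from each $x\in X\cap F$. Label each edge by the $\mu$-weighted sum of its signed crossings with the rays. The charge of a circuit is the sum of its labels modulo $W$. Breadth-first search on pairs (vertex, residue modulo $W$) finds a shortest circuit of each charge. Thus we can find a circuit that maximizes $f(C)/t$.

This circuit may cross itself, so we simplify it. Its *size* $T$ is the number of links plus the number of visits, so $2\le T\le2t$. Its *cost* is $\max\{T-2,1\}$. Apply the first of the following operations that is available.

1. If two links $p\to q$ and $r\to s$ lie on the same fragment, replace them by $p\to s$ and $r\to q$, omitting links of length zero.
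2. If a wall is visited twice, split the circuit at the two visits.
3. If two links cross at a point interior to both, split the circuit at that point.

Each operation yields at most two circuits, each of smaller size, whose charges add up to the original charge. Their costs add up to at most the original cost. This is clear if only one circuit results. Otherwise let their sizes be $T_1,T_2$. In operations 1 and 2 we have $T_1+T_2\le T$, and each cost is at most $T_i-1$. In operation 3 we have $T_1+T_2=T+2$. Moreover $T_1,T_2\ge3$, because two segments cannot cross twice. So the costs add up to exactly $T-2$.

By subadditivity, one of the resulting circuits has a ratio of value to cost at least as large as before. Keep that circuit and repeat.

When no operation applies, general position implies that links meet only where they are consecutive. The circuit can then be completed to a Jordan curve, and its charge is plus or minus the enclosed weight. Let $Z_F$ consist of the lasers that carry its links. No cell of $S\cup Z_F$ meets both sides of the curve, so $\lambda(Z_F)$ is at least the value of the circuit. Also, $|Z_F|$ is at most three times its cost. The initial cost was at most $2t$, and the lemma follows. ∎

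### 3.3 Single Lasers or a Short Circuit

We use the theorem of Pollack, Sharir, and Sifrony [17]: a single face in an arrangement of $a$ segments has $O(a\,\alpha(a))$ edges.

**Lemma 3.** *Let $a$ be the number of end fragments of lasers of $O$ in $F$. At least one of the following holds.*

*(i) $\sum_{\ell\in O}\lambda(\{\ell\})\ge\theta$.*

*(ii) $a\ge1$, and some circuit $C$ with $t$ links has $f(C)/t=\Omega\big(\theta/(a\,\alpha(a))\big)$.*

*Proof.* Suppose that (i) fails. In this proof, all fragments are fragments of $O$ in $F$.

For each $\ell\in O$, the heaviest cell of $S\cup\{\ell\}$ in $F$ has weight $W-\lambda(\{\ell\})$. It lies on one side of each crosscut of $\ell$, which we call the *heavy* side. Let $F'$ be the set of points of $F$ that are on the heavy side of every crosscut. Since (i) fails, $\mu(F\setminus F')<\theta$.

**Selecting few fragments.** An end fragment $z$ crosses each crosscut at most once. Hence $z\cap F'$ is a segment or is empty. If it is nonempty, let $z'$ be its closure. Select $z$, and for each endpoint of $z'$ that lies on a crosscut, select that crosscut. In total, at most $3a$ fragments are selected.

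Observe that $z'$ meets no unselected crosscut in $F$. Indeed, $z$ passes to the light side at such a meeting point, so that point would be an endpoint of $z'$.

We claim that two points $x,y\in F'$ that are joined by a path in $F$ avoiding the selected fragments lie in the same cell of $S\cup O$. We modify the path so that it avoids all segments $z'$ and a growing set $\mathcal H$ of crosscuts. Initially, $\mathcal H$ consists of the selected crosscuts.

Let $w\notin\mathcal H$ be a crosscut that the path meets, and let $p$ and $q$ be the first and last points of the path on $w$. The path stays on the heavy side of every $w'\in\mathcal H$, so $p$ and $q$ are both on that side. The segment $w$ crosses $w'$ at most once, so its subsegment $pq$ avoids $w'$. By the observation above, $pq$ also avoids every $z'$.

Replace the part of the path between $p$ and $q$ by a copy of $pq$ pushed slightly to the heavy side of $w$. The new path also avoids $w$, and we add $w$ to $\mathcal H$.

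Eventually the path avoids all crosscuts, so it lies in $F'$. It then avoids all end fragments too, since it avoids the segments $z'$. This proves the claim.

By (A1) and (A2), every cell of $S\cup O$ in $F$ has weight at most $W-2\theta$. By the claim, every region into which the selected fragments cut $F$ has weight at most $(W-2\theta)+\theta=W-\theta$. In particular, some fragment is selected, so $a\ge1$.

**Extracting a circuit.** Draw the selected fragments one after another. Draw each from one end to the other, pausing at every crossing with an earlier one. Each step splits at most one region into two. Stop as soon as all regions have weight at most $W-\theta$. The heavier of the two regions just created, call it $G$, satisfies
$$\theta\le (W-\theta)/2\le\mu(G)\le W-\theta .$$

The region $G$ lies in a single face of the arrangement of the at most $3a$ drawn segments. Walls touch these segments only at their endpoints. So $\partial G$ consists of arcs in walls and $O(a\,\alpha(a))$ links.

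Traverse $\partial G$ with $G$ on the left. The winding numbers of the resulting closed curves add up to the indicator function of $G$. Curves without links contribute $0$ modulo $W$. The other curves are circuits, and their charges add up to $\mu(G)$ modulo $W$. By subadditivity, their values add up to at least $\theta$. One of them therefore satisfies (ii). ∎

### 3.4 The Algorithm

**Algorithm.** Given a threshold $0<\tau\le\varphi(X)$, start with $S=\emptyset$. Repeat the following two steps, stopping as soon as $\Phi(S)<\tau$.

1. While some laser of $\mathcal L$ meets two different active walls, add it to $S$.
2. Consider all singletons $Z\subseteq\mathcal L$ and all sets $Z=Z_F$ given by Lemma 2. Add to $S$ one that maximizes $(\Phi(S)-\Phi(S\cup Z))/|Z|$.

**Theorem 4.** *Let $\varphi$ be admissible, and suppose that some $k$ lasers of $\mathcal L$ have potential zero. The algorithm finds in polynomial time a set $S\subseteq\mathcal L$ with $\Phi(S)<\tau$ and*
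$$|S|=O\big(k\,\alpha(k)\,(1+\log(\varphi(X)/\tau))\big).$$

*Proof.* Adding a laser increases the number of active walls by at most one. Each laser added in Step 1 decreases that number. Hence Step 1 adds no more lasers in total than Step 2.

At the start of Step 2, the set $S$ is stable. Write $\Phi=\Phi(S)$ and apply Lemma 3 to every cell of positive potential.

Suppose that the cells satisfying (i) carry at least half of $\Phi$. By (A1) and (A2),
$$\sum_{\ell\in O}\big(\Phi-\Phi(S\cup\{\ell\})\big)\ge\Phi/40.$$
So a single laser decreases the potential by at least $\Phi/(40k)$.

Otherwise, the cells satisfying (ii) carry at least half of $\Phi$. The lasers of $O$ have at most $2k$ end fragments altogether. Hence one of these cells $F$, with $a$ end fragments, has $\varphi(X\cap F)/a\ge\Phi/(4k)$. By Lemma 2 and (A2), the set $Z_F$ decreases the potential by $\Omega(\Phi/(k\,\alpha(k)))$ per laser.

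In both cases, the chosen set $Z$ satisfies $\Phi(S\cup Z)\le(1-|Z|/B)\,\Phi$ for a fixed $B=O(k\,\alpha(k))$. Thus all executions of Step 2 except the last add at most $B\ln(\varphi(X)/\tau)$ lasers. The last adds at most $B$, because potentials are nonnegative. ∎

The bound of $2k$ on the number of end fragments is what has no analogue for grazing lasers, which may attach to a hole anywhere along their length.

## 4 Area in Polygons with Holes

### 4.1 Discretization

A *slide* moves one endpoint of a laser along an edge of $P$ so that all intermediate segments are lasers. It sweeps a closed triangle. Every endpoint admits a short slide: at a vertex, use an incident edge that makes an angle smaller than $\pi$ with the laser.

**Lemma 5.** *Let $S'$ be obtained from $S$ by sliding $\ell$ to $\ell'$, sweeping the triangle $T$.*

*(a) Two points outside $T$ that lie in one cell of $S'$ also lie in one cell of $S$.*

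*(b) For every $\eta>0$, if the slide is short enough, each cell of $S'$ lies within distance $\eta$ of a single cell of $S$.*

*Proof.* (a) Join the points by a path through the interior of $P$ that avoids $S'$. It can enter and leave $T$ only through $\ell$. Suppose that it enters at $p$ and next leaves at $q$. No other laser has an endpoint in the interior of $T$. So a laser crossing $pq$ would separate $p$ from $q$ within $T$, which is impossible. We may therefore replace this part of the path by a copy of $pq$ pushed slightly out of $T$. Doing so for all such parts gives a path that avoids $S$.

(b) The other lasers cut $T$ into convex regions. As the slide shrinks, each region converges to a vertex or an edge of the arrangement of $S$ on $\ell$.

A cell of $S'$ contained in $T$ is one such region, so it is close to a cell of $S$. For any other cell of $S'$, the part outside $T$ lies in one cell $F$ of $S$ by (a). Each of its regions inside $T$ borders that part along an edge of $F$ and converges to this edge. ∎

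Applying short generic slides to all endpoints in turn gives the following.

**Corollary 6.** *Suppose that $k$ lasers have cells of area (diameter) at most $\delta$. Let $\delta'>\delta$, let $Q$ be a finite point set, and let $\Xi$ be a finite set of vertical lines. Then some $k$ lasers have cells of area (diameter) less than $\delta'$, and their supporting lines are nonvertical, avoid $Q$, and do not meet each other on any line of $\Xi$.*

**Lemma 7.** *Let $X\subset P$ be finite, and let $Q$ consist of $X$ and the vertices of $P$. We can compute in polynomial time a set $\mathcal L$ in general position with the following property. For every set $O$ of lasers whose lines avoid $Q$, some at most $|O|$ lasers of $\mathcal L$ separate every pair of $X$ that $O$ separates.*

*Proof.* Call two lasers equivalent if one can be moved to the other through lasers whose lines avoid $Q$. A class is determined by a face of the line arrangement dual to $Q$ and an edge of $P$ containing an endpoint. So there are $O(n|Q|^2)$ classes. Let $\mathcal L$ contain one generic representative of each.

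Parametrized by the two endpoints, a class is an open connected set. Hence any two of its members are joined by finitely many slides whose triangles avoid $Q$. Move the lasers of $O$ to their representatives one at a time, and apply Lemma 5(a) to each slide. ∎

### 4.2 Bi-Criteria Approximation for Area

**Theorem 8.** *Let $P$ be a polygon with holes that $k$ lasers can cut into pieces of area at most $\delta$, and let $0<\varepsilon<1$. We can compute $O(k\,\alpha(k)\log(k/\varepsilon))$ lasers that cut $P$ into pieces of area at most $(1+\varepsilon)\delta$. The algorithm is deterministic and runs in time polynomial in the input length, $k$, and $1/\varepsilon$.*

*Proof.* First suppose that $k$ is known. Let $K=c\,k\,\alpha(k)\log(k/\varepsilon)$ for a large constant $c$.

**Sample points.** Triangulate $P$. Divide each triangle into $N^2$ congruent small triangles, where $N=\lceil6K\operatorname{area}(P)/(\varepsilon\delta)\rceil$. Let $X$ be the set of their centroids. Give each centroid the area of its small triangle, rounded down to a multiple of $\varepsilon\delta/(2|X|)$, as its weight $\mu$. In this unit the weights are integers of polynomially bounded total, since $\operatorname{area}(P)\le k^2\delta$.

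A line crosses at most $3N$ small triangles in each triangle. So $K$ lasers cross small triangles of total area at most $\varepsilon\delta/2$. Rounding loses at most another $\varepsilon\delta/2$. Consequently, every cell $F$ of any set of at most $K$ lasers avoiding $X$ satisfies
$$|\operatorname{area}(F)-\mu(X\cap F)|\le\varepsilon\delta.\tag{1}$$

**Potential.** Put $\Delta=(1+2\varepsilon)\delta$ and $\varphi(Y)=\mu(Y)\max\{\mu(Y)-\Delta,0\}$. By Corollary 6, inequality (1), and Lemma 7, some $k$ lasers of $\mathcal L$ have potential zero.

Condition (A1) is immediate. For (A2), let $W=\mu(Y)>\Delta$ and $\theta=(W-\Delta)/3$. If all parts have weight at most $\Delta$, the loss is at least $3\theta$. If a partition has loss $\lambda$, then
$$\sum_i\varphi(Y_i)\le W\max\{W-\lambda-\Delta,0\}.$$
So the decrease is at least $W\min\{\lambda,3\theta\}\ge\frac13\varphi(Y)\min\{\lambda/\theta,1\}$. Thus $\varphi$ is admissible.

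**Output.** Apply Theorem 4 with $\tau=\varepsilon\delta^2$, returning $S=\emptyset$ if $\varphi(X)<\tau$. Since $\varphi(X)\le k^4\delta^2$, it returns at most $K$ lasers. Every cell has potential below $\varepsilon\delta^2$, and hence weight below $\Delta+\varepsilon\delta$. By (1), its area is below $(1+4\varepsilon)\delta$. Replacing $\varepsilon$ by $\varepsilon/4$ gives the stated bound.

If $k$ is unknown, try successive powers of two, starting with the first whose square is at least $\operatorname{area}(P)/\delta$. Abandon a run if it stalls or exceeds $K$ lasers. Every completed run is correct, and the first guess that is at least $k$ succeeds. ∎

## 5 Diameter in Polygons with Holes

Sample points alone do not control the diameter, because a long thin cell may contain none of them. We therefore treat separately the two ways in which a cell can be long. It may contain two distant vertices of $P$, or it may contain a long segment.

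Put $h=1.05\,\delta$. Choose vertical *grid lines* at spacing $h$ that avoid the vertices of $P$, and number the strips between them from left to right. Two vertices are *far* if their strip numbers differ by at least $2$. A *bridge* is a segment in the interior of $P$ that joins two consecutive grid lines.

### 5.1 Separating Far Vertices

**Lemma 9.** *We can compute in polynomial time $O(k\,\alpha(k)\log n)$ lasers that avoid the vertices of $P$ and separate every far pair.*

*Proof.* Let $X$ be the vertex set of $P$, and let $\varphi(Y)$ be the number of far pairs in $Y$. Far vertices are more than $h$ apart. By Corollary 6 and Lemma 7, some $k$ lasers of $\mathcal L$ have potential zero. Since $\varphi(X)\le n^2$, the claim follows from Theorem 4 with $\tau=1$ once we show that $\varphi$ is admissible. Condition (A1) is clear, so it remains to check (A2).

Let $A_i$ and $B_i$ be the points of $Y$ to the left and to the right of strip $i$, and put $s_i=|A_i||B_i|$. Let $j$ be a median strip of $Y$, so that $|A_{j+1}|,|B_{j-1}|\ge|Y|/2$. Every far pair has a point in $A_{j-1}$, has a point in $B_{j+1}$, or belongs to $A_j\times B_j$. Therefore
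$$\varphi(Y)\le2s_{j-1}+2s_{j+1}+s_j.$$
Choose $(A,B)=(A_i,B_i)$ with $|A||B|\ge\varphi(Y)/5$. All pairs in $A\times B$ are far.

Give weight $|B|$ to each point of $A$, weight $|A|$ to each point of $B$, and weight $0$ to the other points. Then $W=2|A||B|$, and we set $\theta=W/4$. A part without far pairs misses $A$ or $B$. So a partition into such parts has loss at least $W/2=2\theta$.

Now consider any partition. Let its $i$th part contain fractions $a_i$ of $A$ and $b_i$ of $B$, and put $u=2-\max_i(a_i+b_i)$. Its loss satisfies $\lambda/\theta=2u$. The fraction of $A\times B$ left unseparated is $\sum_ia_ib_i$.

If $u\le1$, write the fractions of the heaviest part as $1-p$ and $1-q$, where $p+q=u$. Then
$$\sum_ia_ib_i\le(1-p)(1-q)+pq\le1-u+u^2/2\le1-u/2.$$
If $u>1$, then $a_i+b_i<1$ for all $i$, and $\sum_ia_ib_i\le\sum_i(a_i+b_i)^2/4\le1/2$.

In both cases at least a fraction $\frac14\min\{\lambda/\theta,1\}$ of $A\times B$ is separated. This proves (A2). ∎

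### 5.2 Hitting All Bridges

**Lemma 10.** *We can compute in expected polynomial time $O(k\log k)$ lasers that avoid the vertices of $P$ and meet every bridge.*

*Proof.* We first show that polynomially many bits of precision suffice, and then apply reweighting.

**Bounded precision.** Let $\Xi$ consist of the $O(k^2)$ grid lines that meet $P$ and the vertical lines through the vertices. These lines cut $P$ into trapezoids, possibly degenerate. Let $Q$ be the set of corners of the trapezoids together with the vertices of $P$. Corollary 6 gives $k$ lasers in generic position with respect to $Q$ and $\Xi$ whose cells have diameter less than $h$. None of these cells meets two grid lines.

On each line of $\Xi$, record the vertical order of the points of $Q$ and of the intersections with the $k$ supporting lines. This record is a system of strict linear inequalities in the $k$ slopes and $k$ intercepts.

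Every solution of the system yields $k$ lasers that traverse the same trapezoids. They cut the vertical sides of the trapezoids into corresponding intervals. Two intervals on the sides of one trapezoid are connected within it exactly when no laser separates them, and this is determined by the recorded orders. Hence, for every solution, no cell meets two grid lines. In particular, the lasers meet every bridge.

The system is feasible and has rational coefficients of polynomial length. So it has a solution with all coordinates in $2^{-\beta}\mathbb Z\cap[-2^\beta,2^\beta]$, for a polynomially bounded $\beta$. Let $\mathcal G$ be the set of all lasers whose lines avoid the vertices and have such a slope and intercept. Then $\log|\mathcal G|$ is polynomial, and some $k$ lasers of $\mathcal G$ meet all bridges.

**Reweighting.** Give every laser of $\mathcal G$ weight $1$. In each round, draw $O(k\log k)$ lasers independently according to the weights. If they meet all bridges, stop. Otherwise take a missed bridge. If the lasers that meet it carry at most a $1/(2k)$ fraction of the total weight, double their weights.

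Whether two segments meet is a semialgebraic condition of constant complexity, so this range space has bounded VC-dimension. By the $\varepsilon$-net theorem [14], with probability at least $1/2$ the sample meets every range of weight fraction at least $1/(2k)$. In that event the round stops or doubles.

After $t$ doublings the total weight is at most $|\mathcal G|e^{t/(2k)}$. Meanwhile, one of the $k$ lasers found above has weight at least $2^{t/k}$. Hence $t=O(k\log|\mathcal G|)$. If $k$ is unknown, we double our guess whenever this bound is exceeded.

**Implementation.** Consider the line arrangement dual to the vertices of $P$ and the endpoints of the bridges used so far. The weight of a laser depends only on the face, of any dimension, that contains its dual point, and on the edge of $P$ that contains its left endpoint. Lattice points in a rational polygon can be counted in polynomial time [4], and hence sampled by bisection. So we can sample from $\mathcal G$ without listing it.

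A bridge in a given strip is specified by two heights. Whether such a segment is a missed bridge depends only on its position relative to polynomially many points. These are the vertices, the endpoints of the sampled lasers, and the points where edges and sampled lasers meet the two grid lines. The missed bridges form an open set. It therefore suffices to test one segment in each two-dimensional face of the corresponding dual arrangement. ∎

### 5.3 Bi-Criteria Approximation for Diameter

**Theorem 11.** *Let $P$ be a polygon with holes, with $n$ vertices, that $k$ lasers of arbitrary directions can cut into pieces of diameter at most $\delta$. We can compute in expected polynomial time $O(k\,\alpha(k)\log n+k\log k)$ lasers that cut $P$ into pieces of diameter at most $6\delta$.*

*Proof.* Let $S$ be the union of the sets from Lemmas 9 and 10. Let $x,y$ be interior points of one cell of $S$ that are not on grid lines. Join them by a path in the cell, and let $\pi$ be the shortest homotopic path in $P$. The path $\pi$ bends only at vertices of $P$.

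We claim that $\pi$ avoids $S$. In the universal cover of $P$, every lift of a laser separates the cover, and the two ends of the lifted path are on the same side of it. Since lasers avoid the vertices, any contact of $\pi$ with a laser is a crossing. A crossing would force a second crossing of the same lift, and then $\pi$ could be shortened along the laser. This proves the claim.

If $\pi$ contains no vertex, it is a segment that contains no bridge. Then the strip numbers of $x$ and $y$ differ by at most $1$.

Otherwise, let $v$ and $v'$ be the first and last vertices on $\pi$. The segments $xv$ and $v'y$ contain no bridge. The vertices $v,v'$ lie in one cell, so they are not far. Hence the strip numbers of $x$ and $y$ differ by at most $3$.

Thus every cell of $S$ has width at most $4h$ in the $x$-direction. Repeat the construction with the coordinates exchanged, and take the union of the two solutions. Every resulting cell has diameter at most $4\sqrt2\,h<6\delta$. ∎

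## 6 Separating Points with Segments

Theorem 4 also applies when the cuts must be chosen from a given set of segments in the plane.

**Theorem 12.** *Let $\mathcal L$ be a finite set of segments such that no three have a common point and no endpoint lies on another segment. Let $X$ be a set of $n\ge2$ points not on the segments. If $k$ segments of $\mathcal L$ separate all pairs of $X$, we can find $O(k\,\alpha(k)\log n)$ segments that do so in polynomial time.*

*Proof.* Enclose everything in a large box. At each segment endpoint, cut out a tiny triangular hole that touches the segment only at that endpoint, in the middle of a side. Choose it disjoint from the other segments, the other holes, and $X$. The segments become lasers in general position, and the holes do not change which pairs are separated.

Let $\varphi(Y)=\binom{|Y|}2$, with unit weights, $W=|Y|$, and $\theta=W/4$. Condition (A1) is clear. For $W\ge2$, the partition into singletons has loss $W-1\ge2\theta$. In a partition with loss $\lambda$, every point is separated from at least $\lambda$ others. So the decrease is at least $W\lambda/2\ge\frac14\varphi(Y)\lambda/\theta$. Thus $\varphi$ is admissible, and Theorem 4 with $\tau=1$ gives the result. ∎
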